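\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}

\title{$\Zb/2\Zb$-extensions of Hopf algebra module categories\\ via Fourier inversion}
\author{Claude}
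\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a self-dual Hopf algebra $H$ in a ribbon category $\Sc$, Davydov and Runkel
constructed monoidal structures on $\Rep_\Sc(H)+\Sc$ and, for symmetric $\Sc$, braidings.
We give short proofs of both theorems in their original generality. The pentagons of odd
total degree follow formally from those of even total degree. Only one of the latter
involves the cointegral, and it is the inversion formula for the Fourier transform of $H$.
In a similar way, the sixteen hexagons reduce to five.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a Hopf algebra in a ribbon category $\Sc$, and let $\Cc=\Cc_0+\Cc_1$ be the
$\Zb/2\Zb$-graded category whose even objects are the $H$-modules and whose odd objects are
the objects of $\Sc$. The main theorem of \cite{DR1} turns $\Cc$ into a monoidal category,
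given a self-duality of $H$ and a compatible cointegral. A second theorem supplies
braidings. Among the examples are the Tambara-Yamagami categories \cite{TY}, with the
braidings of \cite{Si}, and the category of symplectic fermions \cite{Ru}; see \cite{DR2} for
a survey. The proofs in \cite{DR1} go through sixteen pentagons and sixteen hexagons, one for
each choice of degrees. Our aim is to show that most of this computation can be avoided.

\medskip

For the monoidal structure we use two observations. The first is that the odd pentagons,
i.e.\ those which lie in $\Cc_1$, follow from the even ones by means of the associahedron.
This removes four of the five pentagons in which the cointegral occurs. The second is that an
even pentagon with an odd argument compares two maps out of a free module, so that it can be
tested on generators. Three such pentagons are then tautologies, and three are comodule
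identities for the coactions which the self-duality puts on an $H$-module. The last one reads
\begin{equation}\label{eq:intro}
  \phi\circ g_H\circ\phi=S^{-1}\ ,
\end{equation}
where $\phi$ is the Fourier transform and $g_H$ is left multiplication by the distinguished
group-like element. In \cite{DR1} this formula is obtained as a consequence of the pentagon.
It has a direct proof of a few lines, and we argue in the opposite direction.

\medskip

For the braiding, a formal argument leaves five hexagons. Three of them restate the
hypotheses and the definition of the R-matrix. The other two are one identity, the Fourier
transform of a Gaussian, applied to an element $\sigma$ and to its inverse.

\bigskip

Section \ref{sec:results} fixes conventions, states the two theorems and compares our proofs
with earlier work. The monoidal structure is treated in Section \ref{sec:mon} and the braiding
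in Section \ref{sec:braid}. No result of \cite{DR1} is used in these two sections. In Section
\ref{sec:ex} we spell out \eqref{eq:intro} in two examples.

\section{Conventions and main results}\label{sec:results}

\subsection{Hopf algebras in braided categories}

\begin{notation}
Throughout, $\Sc$ is a strict ribbon category with unit object $\one$, braiding $c$, twist
$\theta$, coevaluations $\coev_U:\one\to U\ot U^\vee$ and pivotal structure
$j_U:U\to U^{\vee\vee}$. We picture $c_{U,V}$ and $c_{U,V}^{-1}$ with $U$ passing over $V$.
Identity morphisms are written $1$ and composition is written as juxtaposition.
By $H$ we denote a Hopf algebra in $\Sc$ with structure morphisms $\mu,\eta,\Delta,\eps$ and
invertible antipode $S$. A braiding $c$ without indices is $c_{H,H}$. The action on a left
$H$-module $M$ is $\rho_M$.
\end{notation}

The antipode satisfies (see \cite[Lem.\,2.3]{Ma})
\begin{equation}\label{eq:S}
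  S\mu=\mu c\,(S\ot S)\ ,\qquad \Delta S=c\,(S\ot S)\Delta\ ,\qquad S\eta=\eta\ ,\qquad \eps S=\eps\ .
\end{equation}
The tensor product of algebras $A$ and $B$ has multiplication
$(\mu_A\ot\mu_B)(1\ot c_{B,A}\ot1)$, and it acts by the same rule on the tensor product of an
$A$-module and a $B$-module. Via $\Delta$ this makes the category $\Rep_\Sc(H)$ of left
$H$-modules strict monoidal.

An \emph{element} of an algebra $A$ is a morphism $\one\to A$, and the product of elements is
written $x\cdot y$. An element $x$ of $H$ acts on a module $M$ by $x_M=\rho_M(x\ot1)$. Thus
$x_H$ is left multiplication, while right multiplication is $\mu(1\ot x)$. If $x$ is
invertible, $\Ad_x$ is the conjugation $x(-)x^{-1}$. An element $x$ of $H\ot H$ gives elements
$x_{12},x_{13},x_{23}$ of $H^{\ot3}$ by inserting $\eta$. It acts on $M\ot N$ by
\begin{equation}\label{eq:act}
  x_{M,N}=(\rho_M\ot\rho_N)(1\ot c_{H,M}\ot1)(x\ot1\ot1)
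         =(\rho_Mc_{H,M}^{-1}\ot\rho_N)(1\ot x\ot1)\ .
\end{equation}
The second equality uses the first of the following two instances of the naturality of $c$:
\begin{align}
  (1\ot c_{H,U})(x\ot1_U)&=(c_{H,U}^{-1}\ot1)(1_U\ot x)\ ,\label{eq:slide1}\\
  (\rho_M\ot1)(1\ot c_{H,M})&=c_{H,M}(1\ot\rho_M)(c^{-1}\ot1)\ .\label{eq:slide2}
\end{align}

The \emph{free module} on $U\in\Sc$ is $H\ot U$ with action $\mu\ot1$. A morphism $f:U\to M$ in
$\Sc$ has a unique \emph{extension} to a module map $H\ot U\to M$, namely $\rho_M(1\ot f)$.
Hence a module map out of $H\ot U$ is determined by its value \emph{on generators}, that is,
by its composite with $\eta\ot1$.

\subsection{Results}

\begin{notation}
Let $\Cc$ be the disjoint union\footnote{For additive $\Sc$ one may take the direct sum
instead and extend all structure additively.} of $\Cc_0=\Rep_\Sc(H)$ and $\Cc_1=\Sc$. The
letters $M,N$ stand for objects of $\Cc_0$ (\emph{even}), $X,Y,Z$ for objects of $\Cc_1$
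(\emph{odd}), and $A,\dots,E$ for arbitrary objects of $\Cc$. We write $T$ for $\one$ regarded as
an odd object. The tensor product of $\Cc$ is written $AB$ on objects and $f*f'$ on morphisms.
\end{notation}

On $\Cc_0$ the tensor product is that of $\Rep_\Sc(H)$. In the other degrees it is
\[
  MX=M\ot X\in\Cc_1\ ,\qquad XM=X\ot M\in\Cc_1\ ,\qquad XY=H\ot X\ot Y\in\Cc_0\ ,
\]
where $XY$ is the free module on $X\ot Y$. Accordingly, $f*f'=1_H\ot f\ot f'$ if both morphisms
lie in $\Cc_1$, and $f*f'=f\ot f'$ otherwise.

Given $\Gamma:H^\vee\to H$, $\lambda:H\to\one$ and $g:\one\to H$, put
$\kappa=(1\ot\Gamma)\coev_H$ and
\begin{equation}\label{eq:data}
  \gamma=(S^{-1}\ot1)\kappa\ ,\qquad
  \delta=\big(S\ot\mu(1\ot g)\big)\kappa\ ,\qquad
  \phi=(1\ot\lambda\mu)(\kappa\ot1)\ .
\end{equation}
The morphisms $\alpha_{A,B,C}:A(BC)\to(AB)C$ of \cite{DR1} are identities in degrees $000$,
$001$ and $100$. The other five, written as composites in $\Sc$, are
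\begin{equation}\label{eq:alpha}
\begin{aligned}
  \alpha_{M,X,N}&=(\rho_M\ot1_X\ot\rho_N)(1_H\ot c_{H,M\ot X}\ot1_N)(\gamma\ot1_{M\ot X\ot N})\ ,\\
  \alpha_{M,X,Y}&=\big[(S\ot\rho_M)(\Delta S^{-1}\ot1_M)\,c_{H,M}^{-1}\big]\ot1_{X\ot Y}\ ,\\
  \alpha_{X,M,Y}&=\big[(\mu\ot1_X\ot\rho_M)(1_{H\ot H}\ot c_{H,X}\ot1_M)(1_H\ot\delta\ot1_{X\ot M})\big]\ot1_Y\ ,\\
  \alpha_{X,Y,M}&=(1_{H\ot X\ot Y}\ot\rho_M)(1_H\ot c_{H,X\ot Y}\ot1_M)(\Delta\ot1_{X\ot Y\ot M})\ ,\\
  \alpha_{X,Y,Z}&=\big[(\phi\ot1_X)\,c_{H,X}^{-1}\big]\ot1_{Y\ot Z}\ .
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Thm.\,2.5]{DR1}}]\label{thm:1}
(i) Suppose that
\begin{itemize}
\item[a)] $\Gamma:H^\vee\to H$ is an isomorphism of Hopf algebras;
\item[b)] $(\lambda\ot1)\Delta=\eta\lambda$, \ $(1\ot\lambda)\Delta=g\lambda$ for some
  $g:\one\to H$, \ and $(\lambda\ot\lambda)\kappa=1$
  (then $g$ is unique and invertible);
\item[c)] $\Gamma^\vee=j_H\,\theta_H^{-1}\,S^2\Ad_{g^{-1}}\Gamma$.
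\end{itemize}
Then $\alpha$ is an associativity isomorphism. It makes $\Cc$ into a monoidal category
$\Cc(H,\Gamma,\lambda)$.
\\[.3em]
(ii) If $f:H'\to H$ is an isomorphism of Hopf algebras, then $\Cc(H,\Gamma,\lambda)$ is
monoidally equivalent to $\Cc\big(H',\,f^{-1}\Gamma(f^{-1})^\vee,\,\lambda f\big)$.
\end{theorem}

Here the structure morphisms of $H^\vee$ are the duals of those of $H$, taken with respect to
the nested coevaluation $(1\ot\coev_H\ot1)\coev_H$ of $H\ot H$.

\begin{notation}\label{not:sym}
For the second theorem, $\Sc$ is symmetric with trivial twist, and $\omega$ is a monoidal
natural automorphism of the identity functor of $\Sc$ with $\omega^2=1$.
\end{notation}

Given an invertible element $\sigma$ of $H$ and an invertible $\beta\in\End(\one)$, put
$R=(\sigma\ot\sigma)\cdot\Delta\sigma^{-1}$ and define $b_{A,B}:AB\to BA$ by
\begin{equation}\label{eq:b}
\begin{aligned}
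  b_{M,N}&=c_{M,N}R_{M,N}\ , &\qquad b_{M,X}&=c_{M,X}(\sigma_M\ot1)\ ,\\
  b_{X,M}&=c_{X,M}(1\ot\sigma_M\omega_M)\ , &
  b_{X,Y}&=\beta\,\big[\mu(1\ot\sigma^{-1})\big]\ot\big[c_{X,Y}(1\ot\omega_Y)\big]\ .
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Thm.\,2.8]{DR1}}]\label{thm:2}
Let $\Sc,\omega$ be as in Notations \ref{not:sym} and let $\Gamma,\lambda,g$ be as in Theorem
\ref{thm:1}.
\\[.3em]
(i) Suppose that
\begin{itemize}
\item[a)] $\kappa=(\eta\ot\sigma)\cdot\Delta\sigma^{-1}\cdot(\sigma\ot\eta)$;
\item[b)] $\lambda S=\lambda\Ad_\sigma$ and $\lambda\sigma=\beta^2$;
\item[c)] $\Ad_\sigma$ is a Hopf algebra isomorphism $H\to H_{\mathrm{cop}}$, where
  $H_{\mathrm{cop}}$ has coproduct $c\Delta$ and antipode $S^{-1}$;
\item[d)] $S\sigma=g\cdot\sigma=\sigma\cdot g^{-1}$;
\item[e)] $\omega_H=S\Ad_\sigma^{-1}\Gamma\,(\Ad_\sigma)^\vee\,\Gamma^{-1}$.
\end{itemize}
Then $b$ is a braiding on $\Cc(H,\Gamma,\lambda)$. The resulting braided category is denoted by
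$\Cc(H,\lambda,\sigma,\beta)$.
\\[.3em]
(ii) If $f:H'\to H$ is an isomorphism of Hopf algebras, then $\Cc(H,\lambda,\sigma,\beta)$ and
$\Cc(H',\lambda f,f^{-1}\sigma,\beta)$ are equivalent as braided monoidal categories.
\end{theorem}

\begin{remark}
(i) The only earlier proofs in this generality that we know of are those in \cite{DR1}. There,
ten pentagons impose conditions on $\gamma,\delta,\phi$, and each is checked separately. Degrees
$1101$ and $1111$ need an additional identity for $\lambda$. It is derived from a left integral
$\Lambda$, the non-degeneracy of $\Delta\Lambda$, and a right integral built from the
distinguished character of $H$. Of all this we need only that $\Lambda$ is a left integral.
\\[.3em]
(ii) The relation between six pentagons in the proof of Lemma \ref{lem:even} is the boundary
of Stasheff's associahedron \cite{St}. In extension theory it is the reason why the obstruction
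to the pentagon is a $4$-cocycle, see \cite{ENO1,DN} and more recently \cite{ENO2}. We use it to
deduce pentagons of one degree from pentagons of other degrees. Likewise, the relations between
hexagons in Lemma \ref{lem:five} are familiar from the construction of the monoidal centre
\cite[Sect.\,7.13]{EGNO}.
\\[.3em]
(iii) Conceptual constructions of the Tambara-Yamagami categories are given in
\cite[Sect.\,9.2]{ENO1} via Brauer-Picard groups and, for one of the two signs, in \cite{LMP} via
planar algebras. These work with linear categories, whereas $\Sc$ need not even be additive.
\\[.3em]
(iv) The Fourier transform of a braided Hopf algebra and its intertwining properties go back to
\cite{LM,KM}. The form we need is proved in Lemma \ref{lem:fourier}. Its two intertwining
identities correspond to the pentagons $0111$ and $1110$ of \cite{DR1}.
\\[.3em]
(v) Some steps are taken over from \cite{DR1}: specialising odd arguments to $T$, testing the
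pentagon $1111$ on generators, the computation in Lemma \ref{lem:gauss} for $s=\sigma$, and the
transport of structure in part (ii) of both theorems. The symmetry
$\sigma\mapsto\sigma^{-1}$ appears there after the hexagons have been proved, as a description
of the reverse braiding.
\end{remark}

\section{Monoidal structure on $\Cc$ for $\Sc$ ribbon}\label{sec:mon}

This section contains the proof of Theorem \ref{thm:1}.

\subsection{Reducing the pentagon equations}

Denote by $\PP(A,B,C,D)$ the equation
\[
  \alpha_{AB,C,D}\,\alpha_{A,B,CD}=(\alpha_{A,B,C}*1)\,\alpha_{A,BC,D}\,(1*\alpha_{B,C,D})\ .
\]
We call it even or odd according to the sum of the four degrees. Note that tensoring with $T$ on
either side is a faithful functor. Indeed, it sends $f$ to $f$ or to $1_H\ot f$, and
$(\eps\ot1)(1_H\ot f)(\eta\ot1)=f$.

\begin{lemma}\label{lem:even}
If $\alpha$ is a natural isomorphism in $\Cc$ which satisfies the even pentagons, then it
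satisfies all pentagons.
\end{lemma}

\begin{proof}
Let $\PP(A,B,C,D)$ be odd, with left hand side $p$ and right hand side $q$. We claim that it
follows from $\PP(B,C,D,T)$. Put
\begin{align*}
  y&=\alpha_{(AB)C,D,T}\;\alpha_{AB,C,DT}\;\alpha_{A,B,C(DT)}\ ,\\
  z&=\alpha_{A,B(CD),T}\,(1*\alpha_{B,CD,T})\,(1*(1*\alpha_{C,D,T}))\ .
\end{align*}
Naturality and the even pentagons $\PP(AB,C,D,T)$ and $\PP(A,B,CD,T)$ give
\[
  y=(\alpha_{AB,C,D}*1)\,\alpha_{AB,CD,T}\,\alpha_{A,B,(CD)T}\,(1*(1*\alpha_{C,D,T}))=(p*1_T)\,z\ .
\]
Naturality, the even pentagons $\PP(A,B,C,DT)$ and $\PP(A,BC,D,T)$, and finally
$\PP(B,C,D,T)$ give
\begin{align*}
  y&=((\alpha_{A,B,C}*1)*1)\,\alpha_{A(BC),D,T}\,\alpha_{A,BC,DT}\,(1*\alpha_{B,C,DT})\\
   &=((\alpha_{A,B,C}*1)*1)\,(\alpha_{A,BC,D}*1)\,\alpha_{A,(BC)D,T}\,
       \big(1*(\alpha_{BC,D,T}\,\alpha_{B,C,DT})\big)\\
   &=(q*1_T)\,z\ .
\end{align*}
As $z$ is invertible, $p=q$ by faithfulness. This proves the claim.

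An odd pentagon has at least one even argument, and we use induction on the position of the
first one. If $A$ is even, then $\PP(B,C,D,T)$ is even and so holds. If $A$ is odd, then
$\PP(B,C,D,T)$ is odd and its first even argument is one place further to the left.
\end{proof}

\begin{lemma}\label{lem:T}
To check that a morphism in \eqref{eq:alpha} is invertible, or that a pentagon commutes, one may
replace every odd argument by $T$.
\end{lemma}

\begin{proof}
Every crossing in \eqref{eq:alpha}, and in the action on a tensor product, has an $H$-strand on
top, and no morphism is applied to an odd argument. So in each morphism $e$ in question, the
strands of the odd arguments do not cross each other and pass under all strands they meet. In the
source and in the target of $e$, move these strands to the far right, in order and beneath all
other strands. By naturality of $c$ this turns $e$ into $e_T\ot1$, where $e_T$ is the same
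morphism with the odd arguments replaced by $T$. The braids used depend only on the source and
the target, so they cancel in composites.
\end{proof}

\subsection{From Hopf-algebraic data to the even pentagons}

Assume conditions a)--c) of Theorem \ref{thm:1}. Part (i) of the theorem is the following
proposition.

\begin{proposition}\label{prop:pent}
The family $\alpha$ is a natural isomorphism in $\Cc$. It satisfies the pentagon axiom, and the
triangle axiom for identity unit constraints.
\end{proposition}

We prepare the proof with four lemmas. The first one translates the hypotheses.

\begin{lemma}\label{lem:data}
(i) The element $g$ is unique and group-like, with inverse $Sg$.\\
(ii) A morphism $f:H\to U$ is determined by $(1\ot f)\kappa$. We have
$(\eps\ot1)\kappa=\eta=(1\ot\eps)\kappa$, $(S\ot1)\kappa=(1\ot S)\kappa$, and
\begin{equation}\label{eq:kappa}
\begin{aligned}
  (\Delta\ot1)\kappa&=(1\ot1\ot\mu)(1\ot\kappa\ot1)\kappa=\kappa_{23}\cdot\kappa_{13}\ ,\\
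  (1\ot\Delta)\kappa&=(\mu\ot1\ot1)(1\ot\kappa\ot1)\kappa=\kappa_{13}\cdot\kappa_{12}\ .
\end{aligned}
\end{equation}
(iii) $\gamma$ is the multiplicative inverse of $\kappa$.\\
(iv) $\delta=(1\ot g_H)\,c^{-1}\gamma$.
\end{lemma}

\begin{proof}
(i) By b), $\lambda$ has the section $(1\ot\lambda)\kappa$, so it can be cancelled on the right.
Hence $g$ is unique. Applying $\Delta$ and $\eps$ to $g\lambda=(1\ot\lambda)\Delta$ gives
$\Delta g\lambda=(g\ot g)\lambda$ and $\eps g\lambda=\lambda$. Thus $g$ is group-like, and $Sg$ is
its inverse by the antipode axiom.

(ii) The morphism $(1\ot f)\kappa$ determines $f\Gamma$, and $\Gamma$ is invertible. The last
equality in each line of \eqref{eq:kappa} is naturality of $c$. The other identities say that
$\Gamma$ preserves the five structure morphisms.

(iii) By \eqref{eq:S}, both $m=\mu c^{-1}(S^{-1}\ot1)$ and $m=\mu c^{-1}(1\ot S^{-1})$ satisfy
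$Sm\Delta=\eta\eps$, and so $m\Delta=\eta\eps$. Apply $m\ot1$ to the first line of
\eqref{eq:kappa}. The left hand side becomes $\eta\ot\eta$. By \eqref{eq:act}, the middle term
becomes $\kappa\cdot\gamma$ and $\gamma\cdot\kappa$, respectively.

(iv) The morphism $u=j_H\theta_H^{-1}$ is the Drinfeld isomorphism
\cite[Sect.\,8.9,\,8.10]{EGNO}, which is characterised by
$\coev_{H^\vee}=(1\ot u)\,c_{H^\vee,H}^{-1}\coev_H$. Therefore
\[
  (1\ot\Gamma^\vee)\coev_H=(\Gamma\ot1)\coev_{H^\vee}=(1\ot u)\,c^{-1}\kappa\ ,
\]
and c) becomes $c^{-1}\kappa=(1\ot S^2\Ad_{g^{-1}})\kappa$. By (i), $S$ commutes with
$\Ad_{g^{-1}}$. So $c^{-1}\gamma=(1\ot S^{-1})c^{-1}\kappa=(S\ot\Ad_{g^{-1}})\kappa$. Now apply
$1\ot g_H$.
\end{proof}

The self-duality turns a module $M$ into a left and a right comodule. Define
\[
  \ell_M=(1\ot\rho_M)(\kappa\ot1)\ ,\qquad
  r_M=\gamma_{M,H}(1\ot\eta)\ ,\qquad
  d_M=(1\ot\rho_M)(\delta\ot1)\ ,
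\]
so that $\ell_M,d_M:M\to H\ot M$ and $r_M:M\to M\ot H$. By \eqref{eq:act},
\begin{equation}\label{eq:gam}
  \gamma_{M,N}=(1\ot\rho_N)(r_M\ot1)\ ,\qquad
  \gamma_{M,N}^{-1}=\kappa_{M,N}=(\rho_Mc_{H,M}^{-1}\ot1)(1\ot\ell_N)\ .
\end{equation}

\begin{lemma}\label{lem:coact}
We have
\begin{align}
  (1\ot\ell_M)\ell_M&=(\Delta\ot1)\ell_M\ ,\qquad(\eps\ot1)\ell_M=1\ ,\label{eq:l}\\
  (r_M\ot1)r_M&=(1\ot\Delta)r_M\ ,\label{eq:r}\\
  r_{M\ot N}&=(1\ot1\ot\mu)(1\ot c_{H,N}\ot1)(r_M\ot r_N)\ ,\label{eq:rr}\\
  d_M&=(S\ot1)\,\ell_M\,g_M=(1\ot g_M)\,c_{H,M}^{-1}\,r_M\ .\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:l}, let the last leg act on $M$ in the first line of \eqref{eq:kappa} and in
$(\eps\ot1)\kappa=\eta$. Taking inverses in \eqref{eq:kappa} gives
$(1\ot\Delta)\gamma=\gamma_{12}\cdot\gamma_{13}$ and
$(\Delta\ot1)\gamma=\gamma_{13}\cdot\gamma_{23}$. Acting with these elements on
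$1_M\ot\eta\ot\eta$ and on $1_M\ot1_N\ot\eta$ gives \eqref{eq:r} and \eqref{eq:rr}. The first
equality in \eqref{eq:d} is the definition of $\delta$. The second is Lemma \ref{lem:data}\,(iv)
combined with \eqref{eq:slide2}.
\end{proof}

The next lemma contains all that we need to know about the Fourier transform
$\phi=(1\ot\lambda)\ell_H$.

\begin{lemma}\label{lem:fourier}
(i) $\Delta\phi=(1\ot\phi)\ell_H$ and $\eps\phi=\lambda$.\\
(ii) $r_H\phi=(\phi\ot1)\Delta$.\\
(iii) $\Lambda=\phi\eta$ is a left integral, i.e.\ $\mu(1\ot\Lambda)=\Lambda\eps$, and
$\lambda\Lambda=1$.\\
(iv) $\phi\,g_H\,\phi=S^{-1}$. Consequently, $\phi$ is invertible and $\lambda S=\lambda g_H$.
\end{lemma}

\begin{proof}
(i) Apply $\lambda$ to the last factor in \eqref{eq:l}.

(ii) We have $\ell_H=\kappa_{H,H}(\eta\ot1)$, and $1\ot\Delta$ is an algebra map. So the second
line of \eqref{eq:kappa} shows that $(1\ot\Delta)\ell_H$ equals $(\ell_H\ot1)\Delta$ followed by
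left multiplication with $\kappa_{13}$. Apply $1\ot\lambda\ot1$ and use
$(\lambda\ot1)\Delta=\eta\lambda$ to get
\[
  \phi\ot\eta=\kappa_{H,H}(\phi\ot1)\Delta\ .
\]
Composing with $\gamma_{H,H}$ gives (ii).

(iii) Put $\psi=g_H\phi$. By (ii), the two expressions \eqref{eq:d} for $d_H\phi$ give
\begin{equation}\label{eq:key}
  (S\ot1)\,\ell_H\,\psi=(1\ot\psi)\,c^{-1}\Delta\ .
\end{equation}
Precomposing with $\eta$ yields $\ell_H\psi\eta=\eta\ot\psi\eta$. In other words,
$(1\ot f)\kappa$ is the same for $f=\mu(1\ot\psi\eta)$ and for $f=\psi\eta\eps$. By Lemma
\ref{lem:data}\,(ii), $\psi\eta$ is a left integral, and hence
$\Lambda=g^{-1}\cdot\psi\eta=\psi\eta$. Also $\lambda\Lambda=(\lambda\ot\lambda)\kappa=1$.

(iv) Since $g$ is group-like, $(1\ot\lambda)\Delta=g\lambda$ implies
$(1\ot\lambda g_H)\Delta=\eta\lambda g_H$. By (i), $(1\ot\phi)\kappa=\Delta\Lambda$. Thus
\[
  (1\ot\lambda\psi)\kappa=(1\ot\lambda g_H)\Delta\Lambda=\eta\,\lambda g_H\Lambda=\eta=(1\ot\eps)\kappa\ ,
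\]
and so $\lambda\psi=\eps$. Applying $1\ot\lambda$ to \eqref{eq:key} now gives $S\phi\psi=1$, as
claimed. It follows that $S\phi g_H$ is a left inverse and $g_H\phi S$ is a right inverse of
$\phi$. The two are therefore equal, and applying $\eps$ gives $\lambda g_H=\lambda S$.
\end{proof}

A bracketed product with exactly two odd arguments contains one additional factor $H$. We write
$\iota$ for the morphism which inserts $\eta$ at that place. It follows from \eqref{eq:alpha} and
\eqref{eq:slide1} that
\begin{equation}\label{eq:101}
  \alpha_{X,M,T}\,\iota=(c_{H,X}^{-1}\ot1)(1_X\ot d_M)\ .
\end{equation}

\begin{lemma}\label{lem:iso}
The family $\alpha$ is a natural isomorphism in $\Cc$. Moreover, $\alpha_{M,X,Y}\,\iota=\iota$ and
$\alpha_{X,Y,M}\,\iota=\iota$.
\end{lemma}

\begin{proof}
Naturality is visible in \eqref{eq:alpha}. For invertibility we use Lemma \ref{lem:T}. We know
already that $\alpha_{M,T,N}=\gamma_{M,N}$ and $\alpha_{T,T,T}=\phi$ are invertible. In the other
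three degrees we must also show that $\alpha$ is a module map.

The morphism $\alpha_{X,Y,M}$ is the extension of $\iota$. By the antipode axiom,
$v=\alpha_{T,T,M}=(1\ot\rho_M)(\Delta\ot1)$ has the inverse $(1\ot\rho_M)((1\ot S)\Delta\ot1)$.

The morphism $\alpha_{X,M,Y}$ is a module map by associativity of $\mu$. By \eqref{eq:d},
$\alpha_{T,M,T}$ is $1\ot g_M$ followed by $(\mu(1\ot S)\ot1)(1\ot\ell_M)$. By \eqref{eq:l}, the
latter has the inverse $(\mu\ot1)(1\ot\ell_M)$.

Finally, $\alpha_{M,T,T}=(S\ot1)\,v\,(S^{-1}\ot1)\,c_{H,M}^{-1}$ is invertible. By \eqref{eq:S} and
\eqref{eq:slide2} its inverse is
\[
  c_{H,M}(1\ot\rho_M)(c^{-1}\Delta\ot1)=(\rho_M\ot1)(1\ot c_{H,M})(\Delta\ot1)\ .
\]
This is the extension of $\iota:M\to M\ot H$, and $\alpha_{M,X,Y}=\alpha_{M,T,T}\ot1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pent}]
The trivial module $\one$ is a strict unit, and $\alpha_{A,\one,B}=1$ because
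$(1\ot\eps)\delta=\eta$. This is the triangle axiom. By Lemmas \ref{lem:iso}, \ref{lem:even} and
\ref{lem:T}, it remains to check the even pentagons with all odd arguments equal to $T$. We label
them by their degrees, and call the even arguments $M,N$ in this order. Case $0000$ reads $1=1$.
In every other case one vertex is a free module, and we compare the two sides on generators.

\medskip\noindent
{\bf Cases 0011, 0110, 1100:} The vertices $((MN)T)T$, $(MT)(TN)$ and $T(T(MN))$, respectively,
are free with generators $\iota$. Every edge is an identity or comes from an $\alpha$ of degree
$011$ or $110$, and so takes $\iota$ to $\iota$. Thus going once round the pentagon fixes the
generators.

\medskip\noindent
{\bf Case 1001:} The pentagon is $\alpha_{TM,N,T}\,\alpha_{T,M,NT}=\alpha_{T,MN,T}$. By
\eqref{eq:101}, on generators it reads
\[
  (\mu\ot1\ot1)(1\ot c_{H,M}^{-1}\ot1)(d_M\ot d_N)=d_{M\ot N}\ .
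\]
Insert the second expression in \eqref{eq:d}, cancel $g_{M\ot N}=g_M\ot g_N$, and compose with
$c_{H,M\ot N}$. The result is \eqref{eq:rr}.

\medskip\noindent
{\bf Case 1010:} The pentagon is
$\alpha_{TM,T,N}\,\alpha_{T,M,TN}=(\alpha_{T,M,T}\ot1)\,\alpha_{T,MT,N}\,(1_H\ot\gamma_{M,N})$. On
generators it reads
\[
  (1\ot1\ot\rho_N)\big([(1\ot c_{H,M})(\Delta\ot1)d_M]\ot1\big)=(d_M\ot1)\,\gamma_{M,N}\ .
\]
By \eqref{eq:gam} it suffices to show that $(1\ot c_{H,M})(\Delta\ot1)d_M=(d_M\ot1)r_M$. By the
second expression in \eqref{eq:d}, this is \eqref{eq:r} composed with
$[(1\ot g_M)c_{H,M}^{-1}]\ot1$.

\medskip\noindent
{\bf Case 0101:} The pentagon is
$\alpha_{MT,N,T}\,\alpha_{M,T,NT}=(1_H\ot\gamma_{M,N})\,\alpha_{M,TN,T}\,(1\ot\alpha_{T,N,T})$.
The isomorphism $\alpha_{M,T,NT}$ identifies the source with a free module and $\iota$ with its
generators. So we need
\[
  (1\ot\kappa_{M,N})(c_{H,M}^{-1}\ot1)(1\ot d_N)=(\alpha_{M,T,T}\ot1)(1\ot d_N)\ .
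\]
Insert \eqref{eq:gam} and the first expression in \eqref{eq:d}. Both sides take the form
\[
  \big([(S\ot\rho_M)\,c_{H\ot H,M}^{-1}]\ot1_N\big)(1_M\ot e\,g_N)\ ,
\]
with $e=(1\ot\ell_N)\ell_N$ on the left and $e=(\Delta\ot1)\ell_N$ on the right. These agree by
\eqref{eq:l}.

\medskip\noindent
{\bf Case 1111:} Since $TT=H$, the pentagon is
$\alpha_{H,T,T}\,\alpha_{T,T,H}=(1\ot\phi)\,\alpha_{T,H,T}\,(1\ot\phi)$. On generators, the left
hand side is $\alpha_{H,T,T}(\eta\ot1)=(S\ot1)\Delta S^{-1}$. By \eqref{eq:d} and Lemma
\ref{lem:fourier}\,(i), the right hand side is
\[
  (1\ot\phi)\,d_H\,\phi=(S\ot\phi)\,\ell_H\,g_H\phi=(S\ot1)\Delta\,\phi g_H\phi\ .
\]
The two agree by Lemma \ref{lem:fourier}\,(iv).
\end{proof}

\subsection{Monoidal equivalences}\label{sec:equiv}

We prove Theorem \ref{thm:1}\,(ii). The data on $H'$ are $\kappa'=(f^{-1}\ot f^{-1})\kappa$,
$\lambda'=\lambda f$ and $g'=f^{-1}g$. They satisfy a)--c), since these conditions involve only
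the Hopf algebra structure and the ribbon structure of $\Sc$. Let $G$ be pullback along $f$ on
$\Cc_0$ and the identity on $\Cc_1$. This is an isomorphism of categories. Let
$G(AB)\to G(A)G(B)$ be $f^{-1}\ot1\ot1$ if $A$ and $B$ are odd, and the identity otherwise.

Monoidality of $G$ says that $\alpha'$ is obtained from $\alpha$ by conjugating the additional
factor $H$, if there is one, with $f^{-1}$. This holds because each line of \eqref{eq:alpha} is
composed of braidings and of morphisms which $f$ intertwines with their primed versions.
\hfill$\square$

\section{Braiding on $\Cc$ for $\Sc$ symmetric}\label{sec:braid}

This section contains the proof of Theorem \ref{thm:2}. Notations \ref{not:sym} are in force, and
$\Cc=\Cc(H,\Gamma,\lambda)$.

\subsection{Reducing the hexagon equations}

The two hexagons are
\begin{align*}
  \LL(A;B,C)&:&\alpha_{B,C,A}^{-1}\,b_{A,BC}\,\alpha_{A,B,C}^{-1}
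     &=(1*b_{A,C})\,\alpha_{B,A,C}^{-1}\,(b_{A,B}*1)\ ,\\
  \RR(A,B;C)&:&\alpha_{C,A,B}\,b_{AB,C}\,\alpha_{A,B,C}
     &=(b_{A,C}*1)\,\alpha_{A,C,B}\,(1*b_{B,C})\ .
\end{align*}
An expression such as $\LL(0;10)$ refers to the hexagon for all objects of the given degrees.

\begin{lemma}\label{lem:five}
A natural isomorphism $b_{A,B}:AB\to BA$ in $\Cc$ is a braiding if it satisfies
\[
  \RR(00;1)\ ,\quad\RR(11;1)\ ,\quad\LL(1;00)\ ,\quad\LL(1;11)\ ,\quad\LL(0;10)\ .
\]
\end{lemma}

\begin{proof}
As $\Cc$ is monoidal and $b$ is natural, we may suppress $\alpha$.

\emph{Step 1.} Suppose that $\RR(AB,C;Z)$ and $\RR(A,BC;Z)$ hold. Then $\RR(A,B;Z)$ tensored with
$C$ on the right is equivalent to $\RR(B,C;Z)$ tensored with $A$ on the left, since each says that
\[
  b_{ABC,Z}=(b_{A,Z}*1*1)(1*b_{B,Z}*1)(1*1*b_{C,Z})\ .
\]
For $(A,B,C)=(M,X,T)$ and for $(A,B,C)=(T,X,M)$, three of these four hexagons are of the form
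$\RR(00;1)$ or $\RR(11;1)$. As tensoring with $T$ is faithful, we obtain $\RR(01;1)$ and
$\RR(10;1)$. The mirror image of this argument gives $\LL(1;01)$ and $\LL(1;10)$. Hence
$\RR(A,B;Z)$ and $\LL(Z;A,B)$ hold for all $A,B$ and all odd $Z$.

\emph{Step 2.} Consider the equation
\begin{equation}\label{eq:W}
  b_{AB,CD}=(1*b_{A,D}*1)(b_{A,C}*b_{B,D})(1*b_{B,C}*1)\ .
\end{equation}
Direct substitution shows:
\begin{itemize}
\item[(I)] given $\LL(A;C,D)$ and $\LL(B;C,D)$, it is equivalent to $\RR(A,B;CD)$;
\item[(II)] given $\RR(A,B;C)$ and $\RR(A,B;D)$, it is equivalent to $\LL(AB;C,D)$.
\end{itemize}
By (I) and Step 1, \eqref{eq:W} holds for $(X,Y,T,M)$. Rewrite its left hand side with
$\LL(0;10)$ and its right hand side with $\RR(X,Y;T)$. This gives
\[
  (1_T*b_{XY,M})(b_{XY,T}*1_M)=\big(1_T*[(b_{X,M}*1)(1*b_{Y,M})]\big)(b_{XY,T}*1_M)\ .
\]
Cancelling and using faithfulness, we obtain $\RR(11;0)$.

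\emph{Step 3.} Now $\RR(X,Y;E)$ holds for all $E$. So (I) and (II) for $(X,Y,C,D)$ give
$\LL(XY;C,D)$. This proves $\LL(M;C,D)$ for free modules $M$. For general $M$, the module map
$\rho_M:H\ot M\to M$ has a section in $\Sc$, so it remains an epimorphism after tensoring with
objects of $\Cc$. By naturality, $\LL(M;C,D)$ follows. Thus all hexagons $\LL$ hold.

Finally, (II) and (I) for $(A,B,X,Y)$ give $\RR(A,B;XY)$, and the same epimorphism gives
$\RR(A,B;M)$ for all $M$.
\end{proof}

\subsection{From Hopf-algebraic data to five hexagons}

Assume conditions a)--e) of Theorem \ref{thm:2}. By Lemma \ref{lem:five}, part (i) of the theorem
follows from the next proposition.

\begin{proposition}\label{prop:hex}
The family \eqref{eq:b} is a natural isomorphism in $\Cc$ and satisfies the five hexagons listed in
Lemma \ref{lem:five}.
\end{proposition}

Since $\Sc$ is symmetric, we can write morphisms with variables $h,k$ and Sweedler notation
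$\Delta(h)=h_{(1)}\ot h_{(2)}$. In such formulas, juxtaposition is the product of $H$ and
reordering stands for the symmetry of $\Sc$. As $\omega$ is natural and monoidal, $\omega_H$ is a
Hopf algebra automorphism which commutes with all endomorphisms of $H$, and
$\omega_H\ot\omega_H$ fixes $\kappa$. Put
\[
  \kappa^+=\kappa\ ,\quad\phi^+=\phi\ ,\qquad
  \kappa^-=(1\ot\omega_H)\kappa=(\omega_H\ot1)\kappa\ ,\quad\phi^-=\omega_H\phi\ .
\]

\begin{lemma}\label{lem:s}
For either sign and $s=\sigma^{\pm1}$ we have
\[
  \kappa^\pm=(\eta\ot s)\cdot\Delta s^{-1}\cdot(s\ot\eta)\ ,\qquad
  S(s^{-1})=gs^{-1}\ ,\qquad \lambda(gh)=\lambda(shs^{-1})\ .
\]
\end{lemma}

\begin{proof}
For $s=\sigma$ the first identity is a). Its inverse is
$\gamma=(\sigma^{-1}\ot\eta)\cdot\Delta\sigma\cdot(\eta\ot\sigma^{-1})$. By c) we have
$S\Ad_\sigma^{-1}=\Ad_\sigma^{-1}S^{-1}$, and so e) gives
\[
  \kappa^-=(\Ad_\sigma\ot S\Ad_\sigma^{-1})\kappa=(\Ad_\sigma\ot\Ad_\sigma^{-1})\gamma
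  =(\eta\ot\sigma^{-1})\cdot\Delta\sigma\cdot(\sigma^{-1}\ot\eta)\ .
\]
The second identity is d) for $s=\sigma^{-1}$ and its inverse for $s=\sigma$. For $s=\sigma$, the
third identity is b) together with Lemma \ref{lem:fourier}\,(iv). Replacing $h$ by
$g^{-1}\sigma^{-1}h\sigma$ and using $\sigma g^{-1}\sigma^{-1}=g$ gives it for $s=\sigma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:gauss}
For either sign and $s=\sigma^{\pm1}$ we have
\[
  \phi^\pm\big(s\,\phi^\pm(h)\big)=\beta^{\pm2}\,\phi^\pm(hs^{-1})\,s^{-1}\ .
\]
\end{lemma}

\begin{proof}
Write $\kappa^\pm=x\ot y$. Then $\phi^\pm(h)=x\,\lambda(yh)$, and
$\Delta\phi^\pm(h)=x\ot\phi^\pm(yh)$ by Lemma \ref{lem:fourier}\,(i). By Lemma \ref{lem:s}, the
inverse of $\kappa^\pm$ is $s^{-1}s_{(1)}\ot s_{(2)}s^{-1}$. By Lemma \ref{lem:data}\,(ii),\,(iii),
applying $S$ to either leg of this inverse returns $\kappa^\pm$:
\[
  x\ot y=s^{-1}s_{(1)}\ot S(s_{(2)}s^{-1})=S(s_{(1)})\,gs^{-1}\ot s_{(2)}s^{-1}\ .
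\]
The first expression and $(\lambda\ot1)\Delta=\eta\lambda$ give
\begin{equation}\label{eq:G1}
  \lambda\big(s\,\phi^\pm(h)\big)=\lambda(s)\,\lambda(gs^{-1}h)=\lambda(s)\,\lambda(hs^{-1})\ .
\end{equation}
The second expression and $g\lambda=(1\ot\lambda)\Delta$ give
\[
  \phi^\pm(sk)=S(s_{(1)})\,gs^{-1}\lambda(s_{(2)}k)
  =S(s_{(1)})\,s_{(2)}k_{(1)}s^{-1}\lambda(s_{(3)}k_{(2)})
  =k_{(1)}s^{-1}\lambda(sk_{(2)})\ .
\]
Setting $k=\phi^\pm(h)$ and using \eqref{eq:G1}, we get
\[
  \phi^\pm\big(s\,\phi^\pm(h)\big)=xs^{-1}\lambda\big(s\,\phi^\pm(yh)\big)
  =\lambda(s)\,xs^{-1}\lambda(yhs^{-1})=\lambda(s)\,\phi^\pm(hs^{-1})\,s^{-1}\ .
\]
By b), $\lambda(\sigma)=\beta^2$. Evaluating \eqref{eq:G1} on the unit gives
$\lambda(\sigma)\lambda(\sigma^{-1})=\lambda(\sigma\Lambda)=\eps(\sigma)$ by Lemma
\ref{lem:fourier}\,(iii). Applying $\eps\ot\eps$ to a) shows $\eps(\sigma)=1$. Hence
$\lambda(\sigma^{-1})=\beta^{-2}$.
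\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hex}]
The morphisms \eqref{eq:b} are natural and invertible, and $b_{X,Y}$ is a module map by
associativity. By c),
\[
  R\cdot\Delta(h)\cdot R^{-1}=(\Ad_\sigma\ot\Ad_\sigma)\Delta(\Ad_\sigma^{-1}h)=c\Delta(h)\ ,
\]
so $b_{M,N}$ is a module map as well. In each hexagon the two sides permute the arguments in the
same way, and we omit this permutation.

\medskip\noindent
{\bf Cases $\RR(00;1)$, $\LL(1;00)$, $\LL(0;10)$:} Both sides are the action of an element of
$H\ot H$ on the two even arguments. In the second case one first cancels $\omega_M\ot\omega_N$,
using $(1\ot\omega_N)\kappa_{M,N}=\kappa^-_{M,N}(1\ot\omega_N)$. The three equations are
\begin{align*}
  \Delta\sigma&=(\sigma\ot\eta)\cdot\gamma\cdot(\eta\ot\sigma)\ ,\\
  \Delta\sigma&=(\eta\ot\sigma)\cdot\kappa^-\cdot(\sigma\ot\eta)\ ,\\
  (\sigma\ot\eta)\cdot\kappa&=R\cdot(\sigma\ot\eta)\ .
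\end{align*}
They restate the first identity of Lemma \ref{lem:s} and the definition of $R$.

\medskip\noindent
{\bf Cases $\RR(11;1)$, $\LL(1;11)$:} In $\RR(X,Y;Z)$ the right hand side contains
$\omega_Z^2=1$. In $\LL(X;Y,Z)$ both sides contain $\omega_Y\ot\omega_Z$. What remains are the
following equations on the factor $H$:
\[
  \phi\big(\sigma\,\phi(h)\big)=\beta^2\,\phi(h\sigma^{-1})\,\sigma^{-1}\ ,\qquad
  \phi^{-1}\big(\sigma\,\omega_H\phi^{-1}(h)\big)=\beta^2\,\phi^{-1}(h\sigma^{-1})\,\sigma^{-1}\ .
\]
The first is Lemma \ref{lem:gauss} for $s=\sigma$. In the second, invert the automorphisms of $H$
on both sides and apply $\omega_H$. The result is Lemma \ref{lem:gauss} for $s=\sigma^{-1}$.
\end{proof}

\subsection{Braided monoidal equivalences}

As in Section \ref{sec:equiv}, the data transported to $H'$, with $\sigma'=f^{-1}\sigma$, satisfy
a)--e). The isomorphism $f$ intertwines each ingredient of \eqref{eq:b} with its primed version,
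so the monoidal functor $G$ of that section is braided. This proves Theorem \ref{thm:2}\,(ii).
\hfill$\square$

\section{Examples}\label{sec:ex}

The data in both examples are taken from \cite[Sect.\,5]{DR1}, and $\Sc$ is the category of
finite-dimensional complex vector spaces.

\subsection{Tambara-Yamagami categories}

Let $H$ be the algebra of functions on a finite abelian group $A$, with basis of delta functions
$p_a$. Take $\gamma=\sum_{a,b}\chi(a,b)\,p_a\ot p_b$ for a non-degenerate symmetric bicharacter
$\chi$, and $\lambda(p_a)=t$ with $t^2|A|=1$. Then $g$ is the unit and
$\phi(p_b)=t\sum_a\chi(a,b)^{-1}p_a$. Equation \eqref{eq:intro} becomes $\phi^2(p_a)=p_{a^{-1}}$,
which is Fourier inversion on $A$.

\subsection{Sweedler's Hopf algebra}

Here $H$ has basis $1,g,x,gx$ with $g^2=1$, $x^2=0$ and $xg=-gx$. The antipode is given by
$S(g)=g$, $S(x)=gx$, $S(gx)=-x$. For one choice of $\Gamma$ and $\lambda$,
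\[
  \phi(1)=x+gx\ ,\quad\phi(g)=x-gx\ ,\quad\phi(x)=\tfrac12(1-g)\ ,\quad\phi(gx)=\tfrac12(1+g)\ .
\]
One finds $\phi(g\,\phi(x))=-gx=S^{-1}(x)$, whereas $\phi^2(x)=gx$. So the factor $g_H$ in
\eqref{eq:intro} cannot be left out.

\end{document}
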